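\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\cst}{\mathrm{C^*}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\om}{\omega_q}
\newcommand{\SqU}{\mathrm{S}_q\mathrm{U}(2)}
\newcommand{\SqO}{\mathrm{S}_q\mathrm{O}(3)}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the universal property of quantum $\mathrm{SO}(3)$ groups}
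\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of So{\l}tan's theorem that $\SqO$ is the universal compact quantum group acting on $M_2$ and preserving the Powers state. The proof treats all $q\in\,]0,1]$ at once and needs only the definition of $\SqU$. The classification of continuous compact quantum group actions on $M_2$ follows.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of the $\cst$-algebra $M_2$ is computed in two steps. Every automorphism is conjugation by a unitary matrix, and this matrix can be moved into $\SU(2)$ by dividing it by a square root of its determinant. So the group is $\SU(2)/\{\pm1\}=\SO(3)$.

In response to a question of Wang \cite{wang}, So{\l}tan \cite{soltan} proved a quantum version of this fact. It identifies the quantum group $\SqO$ of Podle\'s \cite{spheres,podles} with the quantum automorphism group of $M_2$ equipped with the Powers state
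\begin{equation}\label{powers}
\om(m)=\tfrac{1}{1+q^2}(m_{11}+q^2m_{22}).
\end{equation}
His proof rests on Podle\'s's presentation of $\C(\SqO)$ by five generators and twenty relations. These relations are derived from a given action by means of the antipode, the Fuglede--Putnam theorem and a spectral analysis of one of the generators. The case $q=1$ needs a separate argument.

Another known route goes through representation theory. Banica \cite[Corollary 4.1]{generic} identified the quantum automorphism group of $M_n$ with its trace by computing fusion rules. Non-tracial functionals are studied in \cite{fuss}, \cite[Section 7]{bichon} and \cite{mrozinski}. The most direct argument of this kind known to us is that of Gromada \cite[Example 3.1]{gromada}. He uses Tannaka--Krein duality to find a presentation of the projective version of any free orthogonal quantum group, $\SqU$ included. These arguments identify Hopf algebras. To reach So{\l}tan's statement one must also know that the norm inherited from $\C(\SqU)$ is the universal one, for instance by coamenability.

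We show that the classical two-step argument works in the quantum case too. An action is conjugation by a unitary $2\times2$ matrix $U$ of Hilbert space operators. The hypotheses of the theorem imply that a second matrix $V$, made from the adjoints of the entries of $U$, is unitary as well. In place of extracting a square root we form $\left[\begin{smallmatrix}0&U\\V&0\end{smallmatrix}\right]$. This is a representation of $\C(\SqU)$, and its restriction to $\C(\SqO)$ contains the required morphism as a direct summand. The proof uses no presentation of $\C(\SqO)$, no Haar measure or antipode, and no representation theory of quantum groups.

The ingredients have precedents. Implementing an action by a unitary is standard; see \cite{decommer} for quantum group actions on type I factors and \cite{bhtt} for the relation between quantum automorphisms of $M_n$ and block operator matrices. The description of $\SqU$ by a relation $u=F\ov{u}F^{-1}$ is taken from Banica \cite{orth}. The antidiagonal matrices are a variant of the device with which Bichon and Dubois-Violette \cite{bdv} pass from unitary to orthogonal Hopf algebras. The closest earlier statement is the equality $PU^+(F)=PO^+(F)$ (\cite[Th\'eor\`eme 1]{unitary}, \cite[Section 4]{gromada}). Our contribution is to combine these ideas into a direct proof of the universal property.

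\subsection{Terminology}

\subsubsection{Quantum families of maps and actions}
All $\cst$-algebras are unital, and $\Mor$ stands for the set of unital $*$-homomorphisms. An element $\Psi\in\Mor(M_2,M_2\tens\gB)$ is called a \emph{quantum family of maps}. It \emph{preserves} a state $\omega$ if $(\omega\tens\id)\Psi(m)=\omega(m)1$ for all $m\in M_2$. It satisfies the \emph{Podle\'s condition} if the products $\Psi(m)(1\tens x)$, with $m\in M_2$ and $x\in\gB$, span a dense subspace of $M_2\tens\gB$. A \emph{continuous action} of a compact quantum group $\cG=(\gB,\Delta_{\gB})$ is a quantum family which satisfies the Podle\'s condition and the identity
\begin{equation}\label{action}
(\Psi\tens\id)\circ\Psi=(\id\tens\Delta_{\gB})\circ\Psi.
\end{equation}

\subsubsection{Operator matrices}
Indices run over $\{1,2\}$, and $e_{ij}$ are the matrix units of $M_2$. For a Hilbert space $\cH$ we write $\cH^2=\CC^2\tens\cH$, and a scalar matrix $m$ acts on $\cH^2$ as $m\tens1$. An operator $U\colon\cK^2\to\cH^2$ is a matrix of operators $U_{ij}\colon\cK\to\cH$. Taking adjoints of the entries, without transposing, gives an operator
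\[
\ov{U}=\bigl[U_{ij}^*\bigr]\colon\cH^2\longrightarrow\cK^2.
\]

\subsection{Statement of the main result}

The quantum group $\SqO$ and its action $\Psi_q$ on $M_2$ are recalled in Section \ref{podles}. We will prove the following theorem.

\begin{thm}[So{\l}tan {\cite[Theorem 1.1]{soltan}}]\label{mainR}
Let $q\in\,]0,1]$, and let $\Psi$ be a continuous action of a compact quantum group $\cG=(\gB,\Delta_{\gB})$ on $M_2$ which preserves $\om$. Then exactly one $\Gamma\in\Mor\bigl(\C(\SqO),\gB\bigr)$ satisfies
\begin{equation}\label{inter}
(\id\tens\Gamma)\circ\Psi_q=\Psi,
\end{equation}
and this $\Gamma$ is a quantum group morphism.
\end{thm}

The proof consists of Lemma \ref{tool}, Proposition \ref{bar}, Theorem \ref{main} and Corollary \ref{morphism}. Sections \ref{q10} and \ref{last} add the case $q=0$ and the description of all continuous actions on $M_2$, which are also results of \cite{soltan}.

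\subsection{A tool from operator theory}

We need the familiar fact that every representation of $M_2$ is a multiple of the identity representation.

\begin{lem}\label{tool}
For any unital $*$-homomorphism $\Psi\colon M_2\to\B(\cH^2)$ there are a Hilbert space $\cK$ and a unitary $U\colon\cK^2\to\cH^2$ such that $\Psi(m)=U(m\tens1)U^*$ for all $m\in M_2$.
\end{lem}

\begin{proof}
Let $\cK$ be the range of $\Psi(e_{11})$ and put $U(\eta_1,\eta_2)=\Psi(e_{11})\eta_1+\Psi(e_{21})\eta_2$. The operator $\Psi(e_{k1})$ maps $\cK$ isometrically onto the range of $\Psi(e_{kk})$, so $U$ is unitary. Moreover $\Psi(e_{kl})U\eta=\Psi(e_{k1})\eta_l=U(e_{kl}\tens1)\eta$.
\end{proof}

We say that such a $U$ \emph{implements} $\Psi$. In terms of entries this means that
\begin{equation}\label{entries}
\Psi(e_{kl})=\sum_{i,j}e_{ij}\tens U_{ik}U_{jl}^*.
\end{equation}

\section{Quantum families preserving Powers states}

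Both hypotheses on the family $\Psi$ in Theorem \ref{mainR} are reflected in the matrix $\ov{U}$. For $q\in[0,1]$ let $Q=\left[\begin{smallmatrix}1&0\\0&q^2\end{smallmatrix}\right]$.

\begin{prop}\label{bar}
Let $\gB\subset\B(\cH)$ be a unital $\cst$-subalgebra, and let $\Psi\in\Mor(M_2,M_2\tens\gB)$ be implemented by a unitary $U\colon\cK^2\to\cH^2$.
\begin{enumerate}
\item\label{bar1} $\Psi$ preserves $\om$ if and only if $(\ov{U})^*Q\ov{U}=Q$.
\item\label{bar2} If $\Psi$ satisfies the Podle\'s condition, then $\ov{U}$ has dense range.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{bar1} We have $(1+q^2)\om(e_{kl})=Q_{kl}$, while \eqref{entries} gives
\[
(1+q^2)(\om\tens\id)\Psi(e_{kl})=\sum_iU_{ik}Q_{ii}U_{il}^*=\bigl((\ov{U})^*Q\ov{U}\bigr)_{kl}.
\]

\eqref{bar2} Define an operator $P$ on $\cH^4$ by
\[
(P\xi)_{ij}=\sum_kU_{ik}\Bigl(\sum_lU_{jl}^*\xi_{kl}\Bigr).
\]
The inner sum applies $\ov{U}$ in the second index, and the outer sum applies $U$ in the first. Thus $P$ is $\ov{U}\oplus\ov{U}$ followed by a unitary, and it is enough to show that $P$ has dense range.

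Let $\zeta\in\cH$. If $X=\sum_{k,l}\Psi(e_{kl})(1\tens x_{kl})$ with $x_{kl}\in\gB$, then by \eqref{entries} the vector $(X_{ij}\zeta)_{i,j}$ is the image of $(x_{kl}\zeta)_{k,l}$ under $P$. By the Podle\'s condition such $X$ are dense in $M_2\tens\gB$. Hence $(X_{ij}\zeta)_{i,j}$ lies in the closure of the range of $P$ for every $X\in M_2\tens\gB$. The vectors obtained from $X=e_{rs}\tens1$ and $\zeta\in\cH$ span $\cH^4$.
\end{proof}

\section{The quantum groups of Podle\'s}\label{podles}

Let $q\in\,]0,1]$. Recall from \cite{su2} that $\C(\SqU)$ is the universal unital $\cst$-algebra generated by two elements $\alpha,\gamma$ for which the matrix
\[
u=[u_{ij}]=\begin{bmatrix}\alpha&-q\gamma^*\\\gamma&\alpha^*\end{bmatrix}
\]
is unitary. Its comultiplication sends $u_{ij}$ to $\sum_ku_{ik}\tens u_{kj}$.

Podle\'s defined $\SqO$ as the quotient of $\SqU$ by $\{\pm1\}$ (\cite[Remark 3]{spheres}, \cite[Section 3]{podles}). That is, $\C(\SqO)$ is the $\cst$-subalgebra of $\C(\SqU)$ generated by the products $u_{ik}u_{jl}^*$, and its comultiplication $\Delta_q$ is obtained by restriction.

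\subsection{Action on $M_2$}

The action $\Psi_q\in\Mor\bigl(M_2,M_2\tens\C(\SqO)\bigr)$ is $\Psi_q(m)=u(m\tens1)u^*$, so that
\begin{equation}\label{Psiq}
\Psi_q(e_{kl})=\sum_{i,j}e_{ij}\tens u_{ik}u_{jl}^*.
\end{equation}
This is the action used in \cite{soltan}, where it is written as $\Psi_q(e_{12})=\left[\begin{smallmatrix}-qA&L\\-qG&q^{-1}A\end{smallmatrix}\right]$ in terms of the generators $A=\alpha\gamma$, $G=\gamma^2$ and $L=\alpha^2$. We will also use the invertible scalar matrix
\[
F=\begin{bmatrix}0&-q\\1&0\end{bmatrix},\qquad\text{for which}\quad F^*F=Q.
\]

\begin{rem}
The action $\Psi_q$ itself satisfies the hypotheses of Theorem \ref{mainR}. Indeed, $F\ov{u}=uF$, so $(\ov{u})^*Q\ov{u}=Q$ and $\Psi_q$ preserves $\om$. The $4\times4$ matrix $[u_{ik}u_{jl}^*]_{(i,j),(k,l)}$ factors like $P$ in the last proof, and $u$ and $\ov{u}$ are invertible. So this matrix is invertible over $\C(\SqU)$, and hence over the $\cst$-subalgebra $\C(\SqO)$. This gives the Podle\'s condition.
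\end{rem}

\section{Universality of quantum $\SO(3)$ groups}\label{char}

The comultiplication of $\gB$ plays no part in the construction of $\Gamma$.

\begin{thm}\label{main}
Let $q\in\,]0,1]$ and let $\gB$ be a unital $\cst$-algebra. Suppose that $\Psi\in\Mor(M_2,M_2\tens\gB)$ preserves $\om$ and satisfies the Podle\'s condition. Then exactly one $\Gamma\in\Mor\bigl(\C(\SqO),\gB\bigr)$ satisfies \eqref{inter}.
\end{thm}

\begin{proof}
Realize $\gB$ as a unital $\cst$-subalgebra of some $\B(\cH)$. By Lemma \ref{tool}, $\Psi$ is implemented by a unitary $U\colon\cK^2\to\cH^2$. In view of \eqref{entries} and \eqref{Psiq}, condition \eqref{inter} says that
\begin{equation}\label{goal}
\Gamma(u_{ik}u_{jl}^*)=U_{ik}U_{jl}^*\qquad\text{for all }i,j,k,l.
\end{equation}
This prescribes $\Gamma$ on generators, so only existence needs proof.

\smallskip
\noindent\underline{Step 1: a second unitary.} Write
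\[
U=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
V=F\ov{U}F^{-1}=\begin{bmatrix}d^*&-qc^*\\-q^{-1}b^*&a^*\end{bmatrix}\colon\cH^2\longrightarrow\cK^2.
\]
Since $F^*F=Q$, Proposition \ref{bar} shows that $V^*V=1$ and that $V$ has dense range. So $V$ is unitary.

\smallskip
\noindent\underline{Step 2: doubling.} On $\cH\oplus\cK$ define
\[
\dot\alpha=\begin{bmatrix}0&a\\d^*&0\end{bmatrix},\qquad
\dot\gamma=\begin{bmatrix}0&c\\-q^{-1}b^*&0\end{bmatrix}.
\]
Then
\[
-q\dot\gamma^*=\begin{bmatrix}0&b\\-qc^*&0\end{bmatrix},\qquad
\dot\alpha^*=\begin{bmatrix}0&d\\a^*&0\end{bmatrix}.
\]
In other words, the matrix
\[
\dot u=\begin{bmatrix}\dot\alpha&-q\dot\gamma^*\\\dot\gamma&\dot\alpha^*\end{bmatrix}
\qquad\text{has entries}\qquad
\dot u_{ij}=\begin{bmatrix}0&U_{ij}\\V_{ij}&0\end{bmatrix}.
\]
Under the identification $(\cH\oplus\cK)^2=\cH^2\oplus\cK^2$ it becomes $\left[\begin{smallmatrix}0&U\\V&0\end{smallmatrix}\right]$, which is unitary. By the definition of $\C(\SqU)$ there is a unital representation $\pi$ of this algebra on $\cH\oplus\cK$ with $\pi(u_{ij})=\dot u_{ij}$.

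\smallskip
\noindent\underline{Step 3: restriction.} We have
\[
\pi(u_{ik}u_{jl}^*)=\begin{bmatrix}U_{ik}U_{jl}^*&0\\0&V_{ik}V_{jl}^*\end{bmatrix}.
\]
Hence $\pi(x)$ is block diagonal for every $x\in\C(\SqO)$, and $\Gamma(x)=\pi(x)|_{\cH}$ defines a unital $*$-homomorphism satisfying \eqref{goal}. Its range lies in $\gB$, because $U_{ik}U_{jl}^*\in\gB$ by \eqref{entries}.
\end{proof}

\begin{cor}\label{morphism}
If moreover $(\gB,\Delta_{\gB})$ is a compact quantum group and $\Psi$ satisfies \eqref{action}, then $\Delta_{\gB}\circ\Gamma=(\Gamma\tens\Gamma)\circ\Delta_q$.
\end{cor}

\begin{proof}
The generators $p_{ij,kl}=u_{ik}u_{jl}^*$ satisfy $\Delta_q(p_{ij,kl})=\sum_{r,s}p_{ij,rs}\tens p_{rs,kl}$. Since $\Psi(e_{kl})=\sum_{i,j}e_{ij}\tens\Gamma(p_{ij,kl})$, evaluating \eqref{action} at $e_{kl}$ gives $\Delta_{\gB}\bigl(\Gamma(p_{ij,kl})\bigr)=\sum_{r,s}\Gamma(p_{ij,rs})\tens\Gamma(p_{rs,kl})$. So the two morphisms agree on generators.
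\end{proof}

This completes the proof of Theorem \ref{mainR}.

\begin{rem}
\noindent
\begin{enumerate}
\item Step 2 extends the classical argument. If $q=1$ and $\cH=\cK=\CC$, then $V=(\det U)^{-1}U$, and $\dot u$ is equivalent to the direct sum of the two matrices $\pm(\det U)^{-1/2}U\in\SU(2)$.
\item The proof works in any dimension. Let $F\in M_n$ be invertible with $F\ov{F}$ scalar, put $Q=F^*F$, and consider the state $e_{ij}\mapsto Q_{ij}/\Tr Q$ on $M_n$. For a family preserving this state and satisfying the Podle\'s condition, $V=F\ov{U}F^{-1}$ is unitary as before. Also $F\ov{V}F^{-1}=U$. Hence $\dot u$ is unitary and $\dot u=F\ov{\dot u}F^{-1}$, which are the defining relations of the free orthogonal quantum group $O^+(F)$ of \cite{orth}. Step 3 then gives the known universal property of $PO^+(F)$ (cf.~\cite{generic,gromada}).
\end{enumerate}
\end{rem}

\section{The values $q=1$ and $q=0$}\label{q10}

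\subsection{Case $q=1$}
This case is covered by Section \ref{char}. Here $\C(\SqU)=\C(\SU(2))$, and the functions $u_{ik}u_{jl}^*$ are the matrix elements of the conjugation action on $M_2$. By the Stone--Weierstrass theorem they generate $\C(\SU(2)/\{\pm1\})$. So the universal object for the trace is the classical group $\SO(3)$ with its usual action.

\subsection{Case $q=0$}
Now $F$ is not invertible, but Proposition \ref{bar} still applies. Let $z$ be the coordinate function on $\TT$, and let $\Psi_0$ be the action of $\TT$ with $\Psi_0(e_{12})=e_{12}\tens z$. It preserves $\omega_0$.

\begin{thm}\label{zero}
Theorem \ref{mainR} remains true for $q=0$ if $\mathrm{S}_0\mathrm{O}(3)$ is understood as $\TT$.
\end{thm}

\begin{proof}
Implement $\Psi$ by a unitary $U=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ as before. Proposition \ref{bar}\eqref{bar1} gives $aa^*=1$ and $bb^*=0$. The first row of $\ov{U}$ is therefore $(a^*,0)$, and Proposition \ref{bar}\eqref{bar2} shows that the isometry $a^*$ has dense range. So $a$ is unitary. From $a^*a+c^*c=1$ we get $c=0$, and then $d$ is unitary. Consequently $\Psi(e_{12})=e_{12}\tens w$ with $w=ad^*$ a unitary element of $\gB$. Since $e_{12}$ generates $M_2$, condition \eqref{inter} is equivalent to $\Gamma(z)=w$, which defines exactly one morphism. Finally \eqref{action} gives $\Delta_{\gB}(w)=w\tens w$.
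\end{proof}

\section{Arbitrary actions on $M_2$}\label{last}

The classification of actions now follows by the averaging argument of \cite[Section 6]{soltan}, which we include for completeness. Let $\rho_q=(1+q^2)^{-1}Q$ be the density matrix of $\om$. An action $\Psi$ is \emph{ergodic} if $\Psi(m)=m\tens1$ holds only for scalar $m$.

\begin{thm}
Let $\Psi$ be a continuous action of a compact quantum group $\cG=(\gB,\Delta_{\gB})$ on $M_2$. There are $q\in[0,1]$, a unitary $v\in M_2$ and a quantum group morphism $\Gamma\in\Mor\bigl(\C(\SqO),\gB\bigr)$ with
\begin{equation}\label{general}
\Psi(m)=(v\tens1)\bigl((\id\tens\Gamma)\Psi_q(v^*mv)\bigr)(v^*\tens1)\qquad(m\in M_2).
\end{equation}
The pair $(q,v)$ determines $\Gamma$. If $\Psi$ is ergodic, then $q$ is unique, and $v$ is unique up to right multiplication by a unitary commuting with $\rho_q$.
\end{thm}

\begin{proof}
Let $h$ be the Haar state of $\cG$ and put $E=(\id\tens h)\circ\Psi$. The invariance of $h$ and \eqref{action} give
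\[
(E\tens\id)\Psi(m)=E(m)\tens1=\Psi\bigl(E(m)\bigr).
\]
By the first equality, $\Psi$ preserves $\phi\circ E$ for any state $\phi$ on $M_2$. Write the density matrix of one such state as $v\rho_qv^*$ with $v$ unitary and $q\in[0,1]$. Then $m\mapsto(v^*\tens1)\Psi(vmv^*)(v\tens1)$ is a continuous action preserving $\om$. Theorem \ref{mainR} or Theorem \ref{zero} yields a unique $\Gamma$ satisfying \eqref{general}.

If $\Psi$ is ergodic, the second equality shows that $E$ takes scalar values. Any state $\eta$ preserved by $\Psi$ satisfies $\eta=\eta\circ E$, so there is only one such state. On the other hand, \eqref{general} implies that $\Psi$ preserves the state with density matrix $v\rho_qv^*$. Thus $\Psi$ determines $v\rho_qv^*$, which is the last assertion.
\end{proof}

\end{document}
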